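# The trace space of the kinetic energy space on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the trace space of the kinetic energy space on every bounded Lipschitz domain, for unrestricted Gaussian velocities and for spherical velocities. The natural trace estimate, with weight $|v\cdot n|$, is known to fail in both models. We prove that stationary solutions of free transport are the only obstruction: after one of them is subtracted, at controlled cost, every function satisfies the natural estimate. This yields a description of all boundary values, a bounded linear right inverse of the trace, and Green's formula on the whole energy space. As applications, we characterise all admissible boundary weights, prove the exit-time-weighted trace estimate on every Lipschitz domain, obtain a Gaussian weight on $C^{1,1}$ domains that is optimal on the ball, and identify the inflow data that admit solutions of finite energy.

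## 1. Introduction

### 1.1. Boundary values in the kinetic energy space

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with outward normal $n$. We consider two velocity spaces $(V,\mu)$.

- In the *Gaussian model*, $V=\mathbb R^d$ and $d\mu=\varrho\,dv$, where $\varrho=(2\pi)^{-d/2}e^{-|v|^2/2}$.
- In the *spherical model*, $V=\mathbb S^{d-1}$ and $\mu$ is surface measure.

All functions are real. Write $T=v\cdot\nabla_x$ and $\langle v\rangle=(1+|v|^2)^{1/2}$, and set
$$
\Gamma=\partial\Omega\times V,\qquad \Gamma_\pm=\{(x,v)\in\Gamma:\pm v\cdot n>0\},\qquad \mathcal H=L^2(\Omega;H^1(V,\mu)).
$$
The dual $\mathcal H'$ is taken with pivot $L^2(dx\,d\mu)$. The kinetic energy space, also denoted $H^1_{\rm hyp}$, is
$$
\mathcal X=\{f\in\mathcal H:Tf\in\mathcal H'\},\qquad \|f\|_{\mathcal X}^2=\|f\|_{\mathcal H}^2+\|Tf\|_{\mathcal H'}^2 .
$$
It is the space of weak solutions for kinetic Fokker–Planck equations. The class $\mathcal D$ of restrictions of functions in $C_c^\infty(\mathbb R^d\times V)$ is dense in $\mathcal X$ (Lemma 3.1). For $f,g\in\mathcal D$,
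$$
\langle Tf,g\rangle+\langle Tg,f\rangle=\int_\Gamma fg\,v\cdot n\,dS\,d\mu. \tag{1.1}
$$

Albritton, Armstrong, Mourrat and Novack [AAMN, Question 1.8] asked whether the natural trace estimate
$$
\int_\Gamma f^2\,|v\cdot n|\,dS\,d\mu\le C\|f\|_{\mathcal X}^2 \tag{1.2}
$$
holds. Niebel and Valentini [NV] showed that in the Gaussian model it fails on every bounded $C^{1,1}$ domain. In the spherical model they proved it on $C^{1,1/2}$ domains and gave counterexamples below that regularity.

Thus $L^2(\Gamma,|v\cdot n|)$ is in general not the trace space of $\mathcal X$. It remains to decide which functions on $\Gamma$ are traces, and what replaces (1.1) on $\mathcal X$. We answer both questions.

### 1.2. Characterisation

For $z=(x,v)$ put $z_t=(x+tv,v)$. A *chord* is a maximal trajectory $t\mapsto z_t$ in $\Omega\times V$, and $\tau$ denotes its duration.

Fix $v\ne0$. By the area formula, almost every line parallel to $v$ meets $\partial\Omega$ in finitely many points. At each of them the crossing is *transversal*, meaning that $\partial\Omega$ is differentiable and $v\cdot n\ne0$. Up to null sets, chords are therefore labelled by their entry points $\xi\in\Gamma_-$. We equip them with the finite measure $d\nu=|v\cdot n|\,dS\,d\mu$. The area formula also shows that $\xi\mapsto\xi_\tau$ carries $\nu$ to the flux measure on $\Gamma_+$, and that
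$$
\int_{\Omega\times V}F\,dx\,d\mu=\int_{\Gamma_-}\int_0^\tau F(\xi_t)\,dt\,d\nu(\xi). \tag{1.3}
$$

For a function $f$ on $\Gamma$, write
$$
f_-(\xi)=f(\xi),\qquad f_+(\xi)=f(\xi_\tau)
$$
for its values at the two ends of a chord. A *chord function* is a measurable function $a$ on $\Gamma_-$. We also regard it as a function on $\Omega\times V$, and on $\Gamma$, that is constant along chords. By (1.3),
$$
\|a\|_{L^2(\nu)}=\|\tau^{-1/2}a\|_{L^2(\Omega\times V)}. \tag{1.4}
$$
The chord functions of finite energy are the stationary solutions of free transport:
$$
\mathcal N=\{u\in\mathcal H:Tu=0\}.
$$

**Theorem 1.1** (Natural trace estimate modulo free transport). *In both models and on every bounded Lipschitz domain, there is a bounded linear operator $\Pi\colon\mathcal X\to\mathcal N$ such that, for $f\in\mathcal D$,*
$$
\|\Pi f\|_{\mathcal H}^2+\int_{\Omega\times V}\frac{|f-\Pi f|^2}{\tau}\,dx\,d\mu+\int_\Gamma|f-\Pi f|^2\,|v\cdot n|\,dS\,d\mu\le C\|f\|_{\mathcal X}^2. \tag{1.5}
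$$
*In particular, $\int|f_+-f_-|^2\,d\nu\le2C\|f\|_{\mathcal X}^2$.*

The operator $\Pi$ is given by explicit local averages; see (2.7), (2.8) and Section 3.

Define $\mathcal K=L^2(\nu)+\mathcal N$, with norm
$$
\|a\|_{\mathcal K}^2=\inf_{u\in\mathcal N}\Big(\|a-u\|_{L^2(\nu)}^2+\|u\|_{\mathcal H}^2\Big).
$$
Let $\mathcal K'$ consist of those $b\in L^2(\nu)$ for which
$$
\|b\|_{\mathcal K'}^2=\|b\|_{L^2(\nu)}^2+\sup\Big\{\Big|\int bu\,d\nu\Big|^2:\ u\in\mathcal N\cap L^\infty,\ \|u\|_{\mathcal H}\le1\Big\}
$$
is finite. By Lemma 4.1, $\mathcal K'$ is the dual of $\mathcal K$, under a pairing $\langle b,a\rangle_\nu$ that extends $\int ba\,d\nu$.

**Theorem 1.2** (The trace space). *In both models and on every bounded Lipschitz domain, the following hold.*

1. *The map $f\mapsto(f_-,\,f_+-f_-)$ extends uniquely from $\mathcal D$ to a bounded operator $\operatorname{Tr}\colon\mathcal X\to\mathcal K\times\mathcal K'$.*
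2. *For all $f,g\in\mathcal X$,*
$$
\langle Tf,g\rangle+\langle Tg,f\rangle=\langle f_+-f_-,g_+\rangle_\nu+\langle g_+-g_-,f_-\rangle_\nu. \tag{1.6}
$$
3. *The operator $\operatorname{Tr}$ is onto and has a bounded linear right inverse. Its kernel is the closure of $C_c^\infty(\Omega\times V)$.*
4. *For $a\in\mathcal K$, one has $\|a\|_{\mathcal K}\asymp\|a-\Pi a\|_{L^2(\nu)}+\|\Pi a\|_{\mathcal H}$.*

Hence a function $g$ on $\Gamma$ is a trace if and only if $g_-\in\mathcal K$ and $g_+-g_-\in\mathcal K'$.

This determines all weighted $L^2$ trace estimates. Call a measurable $W\colon\Gamma\to[0,\infty)$ *admissible* if
$$
\int_\Gamma f^2\,W\,|v\cdot n|\,dS\,d\mu\le C\|f\|_{\mathcal X}^2\qquad\text{for all }f\in\mathcal D.
$$
For a measurable set $E$ of chords, put
$$
\operatorname{cap}(E)=\inf\{\|u\|_{\mathcal H}^2:u\in\mathcal N,\ u\ge1\ \ \nu\text{-a.e. on }E\}.
$$

**Theorem 1.3** (Boundary weights).

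1. *A weight $W$ is admissible if and only if it is essentially bounded and there is $C$ with $\int_E(W_++W_-)\,d\nu\le C\operatorname{cap}(E)$ for all $E$.*
2. *The weight $W_0=\min\{1,\langle v\rangle^2\tau\}$ is admissible on every bounded Lipschitz domain.*
3. *In the Gaussian model, on every bounded $C^{1,1}$ domain,*
$$
\int_\Gamma f^2\min\big\{|v\cdot n|,\ |v\cdot n|^2+\langle v\rangle^{-2}\big\}\,dS\,d\mu\le C\|f\|_{\mathcal X}^2. \tag{1.7}
$$
*On the ball this weight is optimal, in the sense of Proposition 5.1.*

**Corollary 1.4** (Exact class of inflow data). *Let $\mathcal L\colon\mathcal H\to\mathcal H'$ be bounded, linear and coercive. Then $f\mapsto(Tf+\mathcal Lf,\,f_-)$ is an isomorphism of $\mathcal X$ onto $\mathcal H'\times\mathcal K$.*

This covers damped Fokker–Planck operators with bounded measurable, uniformly elliptic diffusion matrices.

**Remark 1.5** (Relation to Question 1.8). By Theorem 1.2, estimate (1.2) holds exactly when $\mathcal N\subset L^2(\nu)$. In that case the trace space is all of $L^2(\Gamma,|v\cdot n|)$. The spherical counterexamples of [NV, Section 5] belong to $\mathcal N$. Theorem 1.1 shows that every counterexample is of this kind, up to a remainder that obeys (1.2).

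**Remark 1.6** (The energy of a chord function). If $u\in\mathcal N$ is $C^1$, then $\nabla_xu$ is constant on chords and $\nabla_vu(z_t)=\nabla_vu(z)-t\nabla_xu(z)$. Therefore
$$
\|u\|_{\mathcal H}^2=\int\Big(\tau u^2+\tau|\nabla_vu|^2+\frac{\tau^3}{12}|\nabla_xu|^2\Big)d\nu,
$$
with the derivatives taken at the midpoint of the chord. So the norm on $\mathcal N$ is a weighted Sobolev norm on the set of chords.

**Remark 1.7** (Scope). We treat the stationary space only. For Lebesgue velocity measure, the decomposition is proved on Lipschitz epigraphs (Theorem 2.1), and no claim is made on bounded domains.

### 1.3. Trapped chords and thin layers

A velocity increment of size $r$, acting for a time $r^2$, moves the position by $r^3$. Call a chord *trapped at scale $r$* if its line reaches depth $r^3$ outside $\Omega$ in both directions within a total time $r^2$. A tube of neighbouring chords is then closed off at both ends, and it can carry a solution of $Tu=0$. We define $\Pi f$ by averaging $f$ over such a tube at the smallest trapping scale.

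At each smaller scale $r$, an inward shift of order $r^3$ turns the line into a free segment of duration comparable to $r^2$. On that segment, the identity $[\nabla_v,T]=\nabla_x$ controls a mollification of $f$ in every direction. Telescoping over the scales bounds $|f-\Pi f|$ by a one-dimensional Riesz potential of order $1/3$, taken in the inward direction.

At scale $r$, the cut-offs in $\Pi$ cost a factor $r^{-2}$, and so does the multiplier that produces the boundary flux. Apart from a term of size $1/\tau$, these costs are confined to layers of thickness $O(r^3)$ in the inward direction. The location of the layers depends on the boundary in a complicated way. However, the Hardy inequality that absorbs the costs depends only on their thickness. For this reason no continuity of the normal is needed.

### 1.4. Previous literature

*Strong transport graph norms.* When $Tf\in L^2$, one can argue on each chord separately. This gives the trace theory of Cessenat [Ce] and the surjectivity of the inflow trace onto an exit-time-weighted space [MRS]. The use of exit times, and of differences along chords, comes from that theory. When $Tf$ lies only in $\mathcal H'$, it cannot be restricted to a chord.

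*Kinetic energy spaces.* The one-dimensional natural estimate is due to Baouendi and Grisvard [BG]. Silvestre [Si] obtained a local estimate with weight $\min\{|v\cdot n|,|v\cdot n|^2\}$ on $C^{1,1}$ domains. The closest work is [NV], which proves (1.2) on a half-space and finds the sharp Hölder thresholds for the weights $\min\{|v\cdot n|,|v\cdot n|^p\}$.

Egger and Schlottbom [ES] proved the spherical estimate with weight $\tau|v\cdot n|$ for intersections of balls of a fixed radius. They raised the question of other non-smooth domains and announced weighted estimates for polyhedra. Theorem 1.3(2) gives their weight on all Lipschitz domains. To our knowledge, the range of the trace had not been identified in any case where (1.2) fails.

*Traces of solutions.* Renormalised traces and solution–trace pairs are developed in [Mi, Zh, AH]. Valentini [Va] and Kim and Seo [KS] study subspaces on which the trace is square integrable for the flux measure. They solve the inflow problem there under additional boundary regularity. The point of Corollary 1.4 is the exact data space $\mathcal K$, which is strictly larger than $L^2(\nu)$ whenever (1.2) fails.

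*Methods.* From [NV] we take the plan of combining a Hardy inequality at the cubic scale with a bounded multiplier. Inward-shifted mollifiers are standard in this subject [Mi]. Kinetic mollification, and its domination by maximal functions, appears in [DMNZ, Ni]. The duality arguments in Section 4 are in the spirit of abstract Friedrichs systems [EGC], and the truncation argument in Section 5 is Maz'ya's [Ma].

### 1.5. Proof architecture and outline

Section 2 proves the decomposition on a Lipschitz epigraph. Section 3 transfers it to bounded domains and proves Theorem 1.1. Section 4 proves Theorem 1.2 and Corollary 1.4. Section 5 treats boundary weights.

## 2. The trace estimate on a Lipschitz epigraph

In this section $\Omega=\{x_d>\Phi(x')\}$, where $\Phi$ is Lipschitz on $\mathbb R^{d-1}$. Put
$$
\mathcal O=\Omega\times\mathbb R^d,\qquad M=(1+(\operatorname{Lip}\Phi)^2)^{1/2}.
$$
All velocity integrals use Lebesgue measure, $\|\cdot\|$ is the norm of $L^2(\mathcal O)$, and constants depend only on $d$ and $M$. Chords may have infinite duration.

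**Theorem 2.1.** *For every $\varepsilon>0$ there is a linear operator $\Pi^\varepsilon$ on $L^2(\mathcal O)$ whose values are locally Lipschitz in $\mathcal O$ and constant on chords, with the following properties.*

*(a) The function $\Pi^\varepsilon f$ vanishes on $\{\tau>\varepsilon^2\}$, and $|\Pi^\varepsilon f|\le\|f\|_\infty$. Its value at $(x,v)$ depends only on the restriction of $f$ to*
$$
\{\tau\le\varepsilon^2\}\cap\big(B_{|v|\varepsilon^2+12M\varepsilon^3}(x)\times B_\varepsilon(v)\big).
$$

*(b) Let $f\in C_c^\infty(\mathbb R^{2d})$ satisfy $Tf=\nabla_v\cdot F+F_0$ in $\mathcal O$, with $F,F_0\in L^2(\mathcal O)$. Then $u=\Pi^\varepsilon f$ satisfies*
$$
\begin{aligned}
&\varepsilon^{-2}\|u\|^2+\|\nabla_vu\|^2+\|\tau^{-1/2}(f-u)\|^2+\int_\Gamma|f-u|^2|v\cdot n|\,dS\,dv\\
&\qquad\le C\big(\varepsilon^{-2}\|f\|^2+\|\nabla_vf\|^2+\|F\|^2+\varepsilon^2\|F_0\|^2\big).
\end{aligned}
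$$

*(c) For every $g\in L^2(\mathcal O)$,*
$$
\|\nabla_v\Pi^\varepsilon g\|+\|\tau^{-1/2}\Pi^\varepsilon g\|\le C\|\tau^{-1/2}g\|.
$$

The dilation $(x,v)\mapsto(\varepsilon^3x,\varepsilon v)$ preserves $M$ and multiplies durations by $\varepsilon^2$. It reduces the theorem to $\varepsilon=1$, which we now assume.

### 2.1. The depth of a chord

Set
$$
p(x)=\frac{\Phi(x')-x_d}{12M},\qquad e=12Me_d .
$$
Then $\Omega=\{p<0\}$, the function $p$ is $\frac1{12}$-Lipschitz, and $p(x+he)=p(x)-h$. We write $p(z)=p(x)$ and $z+he=(x+he,v)$. For $k\ge0$ let $r_k=2^{-k}$, and define
$$
D_k(z)=\max\big\{\min\{p(z_{t_-}),p(z_{t_+})\}:\ t_-\le0\le t_+,\ \ t_+-t_-\le r_k^2\big\}. \tag{2.1}
$$

**Lemma 2.2** (Depth function).

1. *The function $D_k$ is locally Lipschitz on $\mathbb R^{2d}$, with $|\nabla_vD_k|\le r_k^2$ and $D_k(z+he)=D_k(z)-h$.*
2. *If $D_k(z)<h$, the component of $\{t:p(z_t)<h\}$ containing $0$ has length greater than $r_k^2$.*
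3. *On $\mathcal O$, one has $D_k\ge0$ if and only if $\tau\le r_k^2$. Moreover, $\max\{D_k,0\}$ is constant on chords.*

*Proof.* Part (1) follows from the definition.

For (2), note that $p(z)\le D_k(z)<h$. If the component had length at most $r_k^2$, its endpoints would give $D_k(z)\ge h$.

Taking $h=0$ in (2) shows that $\tau\le r_k^2$ implies $D_k\ge0$. Conversely, let $z\in\mathcal O$ with $D_k(z)\ge0$, and let $t_\pm$ attain the maximum. The time interval of the chord through $z$ lies in $(t_-,t_+)$, so $\tau\le r_k^2$. For $z_\sigma$ on this chord, the times $t_\pm-\sigma$ are admissible in (2.1). Hence $D_k(z_\sigma)\ge D_k(z)$, and equality follows by symmetry. ∎

### 2.2. A Hardy inequality on thin layers

Let $0\le G\in L^2(\mathcal O)$, extended by zero. For $0<r\le1$ define
$$
G_r(x,v)=r^{-4d}\int_{B_{12Mr^3}(x)\times B_r(v)}G,\qquad \omega_r(z)=G_r(z)+r^{-2}\int_{-r^2}^{r^2}G_r(z_t)\,dt .
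$$
Note that $\omega_r\lesssim\omega_{r_k}$ for $r_{k+1}\le r\le r_k$.

Let $G^\sharp$ be obtained by applying to $G$ the Hardy–Littlewood maximal operator in $v$ and then the one in $x$. Put
$$
G^*(z)=G^\sharp(z)+\sup_{s>0}\frac1{2s}\int_{-s}^sG^\sharp(z_t)\,dt .
$$
For fixed $v$, the last term is a one-dimensional maximal function. Hence $\|G^*\|_{L^2(\mathbb R^{2d})}\lesssim\|G\|$. Doubling the spatial ball shows that
$$
\omega_r(z)\lesssim G^*(z+he)\qquad\text{for }|h|\le r^3 .
$$
Set $\mathcal I_k=\sum_{j\ge k}r_j\omega_{r_j}$ for $k\ge0$. Taking $h=0$, or averaging over $h$, gives respectively
$$
\mathcal I_k\lesssim r_kG^*,\qquad \mathcal I_0(z)\lesssim\int_{\mathbb R}|h|^{-2/3}G^*(z+he)\,dh. \tag{2.2}
$$

Call a sequence $(S_k)_{k\ge0}$ of measurable sets *thin* if $|\{h:z+he\in S_k\}|\le16r_k^3$ for all $z$ and $k$.

**Lemma 2.3** (Thin layers). *Every thin sequence satisfies*
$$
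\sum_{k\ge0}r_k^{-2}\int_{S_k}\mathcal I_0^2\lesssim\|G\|^2 .
$$

*Proof.* Let $I$ denote convolution with $|h|^{-2/3}$ on $\mathbb R$. By (2.2) and Fubini's theorem, it suffices to prove
$$
\sum_k4^k\|I\varphi\|_{L^2(E_k)}^2\lesssim\|\varphi\|_2^2
$$
for $\varphi\in L^2(\mathbb R)$ and sets with $|E_k|\lesssim8^{-k}$.

The symbol of $I$ is a multiple of $|\zeta|^{-1/3}$. Write $\varphi=\sum_{j\in\mathbb Z}\varphi_j$, where $\varphi_j$ has frequencies $8^j\le|\zeta|<8^{j+1}$. Plancherel's theorem and the Cauchy–Schwarz inequality give
$$
\|I\varphi_j\|_2\lesssim2^{-j}\|\varphi_j\|_2,\qquad \|I\varphi_j\|_\infty\lesssim2^{j/2}\|\varphi_j\|_2 .
$$
The series $\sum_jI\varphi_j$ converges to $I\varphi$ in $L^6$. Using the first bound for $j\ge k$ and the second for $j<k$, we obtain
$$
2^k\|I\varphi\|_{L^2(E_k)}\lesssim\sum_j2^{-|j-k|/2}\|\varphi_j\|_2 .
$$
Young's inequality for sequences completes the proof. ∎

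### 2.3. Lifted mollification

Fix nonnegative functions $\phi\in C_c^\infty(B_1(\frac7{12}e))$ and $\psi\in C_c^\infty(B_1(0))$ of integral one, with $\psi$ radial. Define
$$
f^r(x,v)=\iint f(x+r^3y,v+rw)\,\phi(y)\psi(w)\,dy\,dw .
$$
For $y\in\operatorname{supp}\phi$,
$$
p(x)-\tfrac23r^3<p(x+r^3y)<p(x)-\tfrac12r^3. \tag{2.3}
$$
Thus, on $\{p<r^3/2\}$, the mollification uses only values of $f$ in $\mathcal O$.

Until further notice, $f$ is as in Theorem 2.1(b), and
$$
G=(|f|+|\nabla_vf|+|F|+|F_0|)\mathbf 1_{\mathcal O}.
$$

**Lemma 2.4** (Estimates on a free segment). *Let $0<r\le1$. Let $J\ni0$ be an interval with $r^2/16\le|J|\le r^2$ such that $p(z_t)<r^3/2$ for $t\in J$. Then*
$$
r^{-2}\int_J\big(|\nabla_vf^r|+r|Tf^r|\big)(z_t)\,dt+r^2\sup_{t\in J}|\nabla_xf^r(z_t)|+|\partial_rf^r(z)|\lesssim\omega_r(z).
$$

*Proof.* Since $\psi$ is radial, $w\psi(w)=\nabla\Psi(w)$ for some $\Psi\in C_c^\infty(B_1)$. Write $v=(v+rw)-rw$ and integrate by parts in $y$ and $w$. On $\{p<r^3/2\}$ this gives
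$$
Tf^r=\iint\Big(F_0\,\phi\psi-r^{-1}\phi\,F\cdot\nabla\psi-r^{-1}\Psi\,\nabla_vf\cdot\nabla\phi\Big)dy\,dw,
$$
where $F_0$, $F$ and $\nabla_vf$ are evaluated at $(x+r^3y,v+rw)$. Further derivatives may be placed on the kernels. Hence, on the same set,
$$
|f^r|+|\nabla_vf^r|+r|Tf^r|+r^2|\nabla_vTf^r|+r^4|\nabla_xTf^r|\lesssim G_r. \tag{2.4}
$$
This bounds the first term in the lemma.

Choose $\kappa\in C_c^\infty(\operatorname{int}J)$ with $\int\kappa=1$, $0\le\kappa\lesssim r^{-2}$ and $|\kappa'|\lesssim r^{-4}$. Since $\nabla_x=\nabla_vT-T\nabla_v$,
$$
\Big|\int\kappa\,\nabla_xf^r(z_t)\,dt\Big|=\Big|\int\big(\kappa\,\nabla_vTf^r+\kappa'\,\nabla_vf^r\big)(z_t)\,dt\Big|\lesssim r^{-2}\omega_r(z).
$$
The oscillation of $\nabla_xf^r(z_t)$ over $J$ is at most $\int_J|\nabla_xTf^r(z_t)|\,dt\lesssim r^{-2}\omega_r(z)$. This bounds the second term.

Neither the sign nor the integral of $\phi$ has been used so far. The same bounds therefore hold for the mollifications $f^r_{(i)}$ with kernel $y_i\phi(y)\psi(w)$. The third term is now controlled by
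$$
\partial_rf^r=3r^2\sum_i\partial_{x_i}f^r_{(i)}+\iint w\cdot\nabla_vf\,\phi\psi\,dy\,dw .
$$
∎

### 2.4. The free-streaming part

Let $\chi(s)=\min\{1,\max\{s-1,0\}\}$. On $\mathcal O$ define, for $k\ge0$,
$$
\theta_k=\chi(r_k^{-3}D_k),\qquad \pi_k=\theta_k\prod_{j>k}(1-\theta_j),\qquad \pi_{-1}=\prod_{j\ge0}(1-\theta_j).
$$
By Lemma 2.2, these functions are constant on chords. Since $\tau$ is locally bounded below in $\mathcal O$, only finitely many $\theta_k$ are nonzero near any point. Thus $(\pi_k)_{k\ge-1}$ is a locally Lipschitz partition of unity.

Put
$$
S_k=\{0\le D_k\le2r_k^3\},\qquad \mathsf V=\sum_{k\ge0}r_k^{-2}\mathbf 1_{S_k}.
$$
The sequence $(S_k)$ is thin by Lemma 2.2(1). As polynomials in the variables $\theta_j\in[0,1]$, the $\pi_k$ satisfy $\sum_k|\partial\pi_k/\partial\theta_j|\le2$. Consequently, almost everywhere,
$$
\sum_{k\ge-1}|\nabla_v\pi_k|\le2\sum_{j\ge0}r_j^{-1}\mathbf 1_{S_j}\le4\mathsf V^{1/2}. \tag{2.5}
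$$

For $k\ge0$, the support of $\pi_k$ in $\mathcal O$ lies in $\{D_k\ge r_k^3,\ D_{k+1}\le r_k^3/4\}$. It is therefore contained in the open set
$$
U_k=\{z\in\mathcal O:\ D_k>\tfrac34r_k^3,\ \ D_{k+1}<\tfrac13r_k^3\},
$$
which is a union of chords.

Let $\eta$ equal $1$ on $(-\infty,\frac13]$, vanish on $[\frac12,\infty)$, and be affine in between. For $z\in U_k$ set
$$
\lambda_k(z,t)=\eta\Big(r_k^{-3}\max_{s\text{ between }0\text{ and }t}p(z_s)\Big).
$$
The set $J_k(z)=\{t:\lambda_k(z,t)>0\}$ is the component of $\{t:p(z_t)<r_k^3/2\}$ containing $0$. It lies between any pair of times $t_\pm$ attaining $D_k(z)$. By Lemma 2.2(2), applied to $D_{k+1}$, we have $\lambda_k=1$ on an interval of length $r_k^2/4$. Hence
$$
\tfrac14r_k^2\le\int\lambda_k\,dt\le|J_k|\le r_k^2,\qquad |\nabla_v\lambda_k|\lesssim r_k^{-1}\mathbf 1_{J_k}\quad\text{a.e.} \tag{2.6}
$$

Define $u_{-1}=0$, and
$$
u_k(z)=\frac{\int\lambda_k(z,t)f^{r_k}(z_t)\,dt}{\int\lambda_k(z,t)\,dt}\qquad(z\in U_k), \tag{2.7}
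$$
$$
u=\Pi^1f=\sum_{k\ge0}\pi_ku_k. \tag{2.8}
$$
If $z_\sigma$ lies on the chord through $z$, then $\lambda_k(z_\sigma,t-\sigma)=\lambda_k(z,t)$, because $p<0$ on the chord. Thus $u$ is constant on chords, and it is locally Lipschitz in $\mathcal O$. The definition, and these two properties, remain valid for every $f\in L^2(\mathcal O)$.

**Lemma 2.5** (Approximation at an active scale). *For $k\ge-1$ and almost every $z$ with $\pi_k(z)\ne0$,*
$$
|f-u_k|\lesssim\mathcal I_{\max\{k,0\}},\qquad |\nabla_vu_k|\lesssim G^*. \tag{2.9}
$$

*Proof.* Since $\pi_k(z)\ne0$, we have $D_j(z)<2r_j^3$ for all $j>k$. Put $k'=\max\{k,0\}$. If $j\ge k'$ and $r_{j+1}\le r\le r_j$, then $D_{j+2}(z)<r^3/2$. By Lemma 2.2(2), Lemma 2.4 applies with an interval of length $r_{j+2}^2$. Integrating $\partial_rf^r(z)$ over $0<r<r_{k'}$ gives
$$
|f(z)-f^{r_{k'}}(z)|\lesssim\mathcal I_{k'}(z).
$$
For $k=-1$, the claim follows because $|f^{r_0}|\lesssim\omega_{r_0}$ by (2.4).

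Now let $k\ge0$ and $r=r_k$. Lemma 2.4 applies with $J=J_k(z)$ and gives $|f^r(z_t)-f^r(z)|\lesssim r\omega_r(z)$ on $J$. Hence
$$
|f^r(z_t)-u_k(z)|\lesssim r\omega_r(z)\qquad(t\in J).
$$
Taking $t=0$ proves the first bound. Differentiating (2.7), we find
$$
\Big(\int\lambda_k\,dt\Big)\nabla_vu_k=\int\nabla_v\lambda_k\,\big(f^r(z_t)-u_k\big)\,dt+\int\lambda_k\,\big(\nabla_vf^r+t\nabla_xf^r\big)(z_t)\,dt. \tag{2.10}
$$
By (2.6) and Lemma 2.4, the right-hand side is $O(r^2\omega_r(z))$. This proves the second bound. ∎

**Proposition 2.6** (Bulk estimate). *One has $|f-u|\lesssim\mathcal I_0$ and*
$$
\int_{\mathcal O}\Big((1+\tau^{-1})|f-u|^2+|\nabla_vu|^2\Big)\lesssim\|G\|^2 .
$$

*Proof.* The pointwise bound follows from (2.9) and $\sum_k\pi_k=1$. By (2.2), it also gives $|f-u|\lesssim G^*$. Since $\sum_k\nabla_v\pi_k=0$,
$$
\nabla_vu=\sum_{k\ge0}\pi_k\nabla_vu_k+\sum_{k\ge-1}(u_k-f)\nabla_v\pi_k .
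$$
The gradient of $\pi_k$ vanishes almost everywhere on $\{\pi_k=0\}$. Hence (2.5) and (2.9) yield
$$
|\nabla_vu|^2\lesssim(G^*)^2+\mathsf V\mathcal I_0^2 .
$$

Next suppose that $r_{k+1}^2<\tau(z)\le r_k^2$ for some $k\ge0$. Then $D_k(z)\ge0$, and there are two cases.

- If $z\in S_k$, then $\tau^{-1}|f-u|^2\lesssim\mathsf V\mathcal I_0^2$.
- Otherwise $\theta_k(z)=1$, so $\pi_j(z)=0$ for all $j<k$. Then $|f-u|\lesssim\mathcal I_k\lesssim r_kG^*$, and $\tau^{-1}|f-u|^2\lesssim(G^*)^2$.

The whole integrand is therefore $O\big((G^*)^2+\mathsf V\mathcal I_0^2\big)$. Lemma 2.3 finishes the proof. ∎

### 2.5. The boundary multiplier

**Lemma 2.7** (Separating the two ends of a chord). *There is a locally Lipschitz function $m\colon\mathcal O\to[0,1]$ which, along each chord, equals $1$ near a transversal entry point and $0$ near a transversal exit point. Moreover, there are thin sequences $(S_k^+)$ and $(S_k^-)$ such that*
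$$
|Tm|+|\nabla_vm|^2\lesssim1+\tau^{-1}+\sum_{k\ge0}r_k^{-2}\big(\mathbf 1_{S_k^+}+\mathbf 1_{S_k^-}\big)\quad\text{a.e.} \tag{2.11}
$$

*Proof.* On $\mathcal O$ define
$$
q_k^\pm(z)=\sup_{t\ge0}\,\chi\big(r_k^{-3}p(z_{\pm t})\big)\big(1-\chi(r_k^{-2}t)\big),\qquad
m=\sup_{k\ge0}\,\min\Big\{q_k^-,\ \inf_{j\ge k}(1-q_j^+)\Big\}.
$$
Only times $t<2r_k^2$ beyond the end of the chord contribute to $q_k^\pm$. Moving $z$ along its chord merely shifts the argument of the second factor. Hence
$$
|Tq_k^\pm|\le r_k^{-2},\qquad |\nabla_vq_k^\pm|\le r_k^{-1}.
$$
Locally, only finitely many $q_k^\pm$ are nonzero. So $m$ is locally Lipschitz.

*Step 1: boundary values.* Let $\xi$ be a transversal entry point. Then $p(\xi_{-t})\ge ct$ for some $c>0$ and all small $t>0$. Choose $k$ so large that $p(\xi_{-r_k^2/2})\ge2r_k^3$ and $3r_k^2<\tau$. At the points $\xi_\sigma$ with $0<\sigma<r_k^2/2$, we have $q_k^-=1$, and $q_j^+=0$ for all $j\ge k$. Thus $m=1$ there.

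Near a transversal exit point, the same reasoning gives an index $k$ with $q_k^+=1$ and $q_j^-=0$ for all $j\ge k$. Every term in the supremum defining $m$ then vanishes.

*Step 2: derivatives.* The sets
$$
S_k^\pm=\Big\{r_k^3<\max_{0\le t\le4r_k^2}p(z_{\pm t})<16r_k^3\Big\}
$$
form thin sequences. For $k\ge1$,
$$
q_k^\pm(z)>0\ \text{ and }\ q_{k-1}^\pm(z)<1\quad\Longrightarrow\quad z\in S_k^\pm. \tag{2.12}
$$

The gradients of two Lipschitz functions agree almost everywhere on the set where the functions coincide. We may therefore assume $0<m(z)<1$. It suffices to find an index $i$ such that $m(z)$ equals $q_i^-(z)$ or $1-q_i^+(z)$, and $r_i^{-2}$ is bounded by the right-hand side of (2.11).

Let $k$ attain the supremum at $z$. Then $q_k^->0$, and $q_j^+<1$ for all $j\ge k$.

Suppose first that $m=q_k^-$. If $k=0$, there is nothing to prove. If $k\ge1$, the term with index $k-1$ is less than $1$. So either $q_{k-1}^-<1$, and then $z\in S_k^-$ by (2.12), or $q_j^+>0$ for some $j\ge k-1$, and then $\tau\le10r_k^2$.

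Otherwise $m=1-q_j^+$ for some $j\ge k$, and $q_j^+>0$. If $j=k$, then $\tau\le4r_j^2$. If $j>k$, then $z\in S_j^+$ by (2.12). ∎

*Proof of Theorem 2.1.* *Part (b).* Put $g=f-u$. This function is bounded and has bounded support, and $Tg=Tf$. Proposition 2.6 and Lemmas 2.3 and 2.7 give
$$
\int_{\mathcal O}\Big(g^2\big(1+|Tm|+|\nabla_vm|^2\big)+|\nabla_vg|^2\Big)\lesssim\|G\|^2 .
$$
In particular, $\|mg\|+\|\nabla_v(mg)\|\lesssim\|G\|$.

Integrate $T(mg^2)$ along each chord and then over all chords. For almost every chord, each end is either transversal or at infinity, where $g$ vanishes. We obtain
$$
\begin{aligned}
\int_{\Gamma_-}g^2|v\cdot n|&=-\int_{\mathcal O}\big(g^2\,Tm+2mg\,Tf\big)\\
&=-\int_{\mathcal O}\big(g^2\,Tm+2mgF_0-2F\cdot\nabla_v(mg)\big)\lesssim\|G\|^2 .
\end{aligned}
$$
The multiplier $1-m$ gives the same bound on $\Gamma_+$. Together with Proposition 2.6, this proves (b).

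*Part (a).* The function $u$ vanishes where $\tau>1$, by Lemma 2.2(3). It is a convex combination of $0$ and averages of $f$, so $|u|\le\|f\|_\infty$.

With $r=r_k$, the value $u_k(z)$ involves $f$ only at the points
$$
z'=(x+tv+r^3y,\ v+rw),\qquad t\in J_k(z),\quad y\in\operatorname{supp}\phi,\quad |w|<1 .
$$
These lie in $\mathcal O$ and in the stated product of balls. Let $t_\pm$ attain $D_k(z)$. The position of $z'_{t_\pm-t}$ is $x+t_\pm v+r^3y+(t_\pm-t)rw$. By (2.3),
$$
p(z'_{t_\pm-t})>\big(\tfrac34-\tfrac23-\tfrac1{12}\big)r^3=0 .
$$
Hence $\tau(z')\le r_k^2\le1$, which proves (a).

*Part (c).* Now construct $u_k$ from the function $g$ in (c), and take $G=\tau^{-1/2}|g|\mathbf 1_{\mathcal O}$, which we may assume is in $L^2$. We have just shown that $|g|\le r_kG$ at every point entering $u_k(z)$. Placing derivatives on the kernels gives, with $r=r_k$,
$$
|g^r|+r|\nabla_vg^r|+r^3|\nabla_xg^r|\lesssim rG_r\qquad\text{at }z_t,\ \ t\in J_k(z).
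$$
By (2.6), (2.7) and (2.10), it follows that $|u_k|\lesssim r_k\omega_{r_k}$ and $|\nabla_vu_k|\lesssim\omega_{r_k}$. So (2.9) holds with $0$ in place of $f$. The proof of Proposition 2.6 used only (2.9), and therefore yields (c). ∎

**Remark 2.8** (The flat case). On a half-space, $D_k=p<0$ in $\mathcal O$, so $\Pi^\varepsilon=0$. Theorem 2.1 then recovers the Lebesgue case of [NV, Theorem 2.1].

## 3. Globalisation

### 3.1. Charts and density

Let $\Omega$ again be bounded. Cover $\partial\Omega$ by finitely many balls $B_R(x_i)$, $i\ge1$, such that in $B_{2R}(x_i)$ the domain agrees with a rotated Lipschitz epigraph $\Omega_i$. Rotations act on $x$ and $v$ together. Choose cut-offs $\zeta_0\in C_c^\infty(\Omega)$ and $\zeta_i\in C_c^\infty(B_R(x_i))$ with sum one on $\overline\Omega$.

**Lemma 3.1** (Density). *In both models, $\mathcal D$ is dense in $\mathcal X$.*

*Proof.* The spherical case is [ES, Theorem 2]. For the Gaussian case we recall the usual argument.

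Velocity cut-offs tending to one converge strongly to the identity on $\mathcal H$ and on $\mathcal H'$ [NV, Lemma A.1], and they commute with $T$. So we may assume that $f$ has bounded velocity support. Then each $\zeta_if$ belongs to $\mathcal X$.

For $i\ge1$, mollify $\zeta_if$ in $x$ alone, using the shifted kernel $\phi$ associated with $\Omega_i$. By (2.3), this operation commutes with $T$ in $\Omega_i$, so it converges in the graph norm. For $i=0$, use an ordinary mollifier. The resulting functions have all their $x$-derivatives in $L^2$, so a final mollification in $v$ also converges in the graph norm. ∎

### 3.2. The Gaussian model

Write $\hat f=\varrho^{1/2}f$. Integration by parts gives
$$
\|f\|_{\mathcal H}^2=\int\Big(|\nabla_v\hat f|^2+\big(1+\tfrac14|v|^2-\tfrac d2\big)\hat f^2\Big)dx\,dv .
$$
Since also $\|f\|_{\mathcal H}^2\ge\int\hat f^2$, we have
$$
\|f\|_{\mathcal H}^2\asymp\int\big(|\nabla_v\hat f|^2+\langle v\rangle^2\hat f^2\big)dx\,dv. \tag{3.1}
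$$
By duality, every $f\in\mathcal X$ satisfies
$$
T\hat f=\nabla_v\cdot F+\langle v\rangle F_0,\qquad \|F\|_{L^2(dx\,dv)}+\|F_0\|_{L^2(dx\,dv)}\lesssim\|Tf\|_{\mathcal H'}.
$$

*Proof of Theorem 1.1 in the Gaussian model.* Choose a smooth partition of unity $(\beta_l)_{l\ge0}$ in $v$, with $\langle v\rangle\asymp2^l$ on $\operatorname{supp}\beta_l$ and $|\nabla\beta_l|\le C$. For a small $\delta\in(0,1)$ put $\varepsilon_l=\delta2^{-l}$, and define
$$
f_{il}=\zeta_i\beta_l\hat f,\qquad u_{il}=\Pi^{\varepsilon_l}_{\Omega_i}f_{il},\qquad \Pi f=\varrho^{-1/2}\sum_{i\ge1}\sum_{l\ge0}u_{il}. \tag{3.2}
$$

By Theorem 2.1(a), on the supports of $f_{il}$ and $u_{il}$ we have
$$
\langle v\rangle\asymp2^l,\qquad \operatorname{dist}(x,\operatorname{supp}\zeta_i)\le C\delta^2 .
$$
A chord of duration at most $\varepsilon_l^2$ through such a point has length at most $C\delta^2$. Fix $\delta$ so small that these chords stay in $B_{3R/2}(x_i)$. They are then the same for $\Omega$ and for $\Omega_i$.

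It follows that $u_{il}$, extended by zero outside the chart, is locally Lipschitz and constant on the chords of $\Omega$. Moreover, on both supports, $\min\{\tau,\varepsilon_l^2\}$ is the same for the two domains.

For $f\in\mathcal D$,
$$
Tf_{il}=\nabla_v\cdot(\zeta_i\beta_lF)+\big[\zeta_i\beta_l\langle v\rangle F_0-\zeta_i\nabla\beta_l\cdot F+\beta_l(v\cdot\nabla\zeta_i)\hat f\big].
$$
Since $\varepsilon_l\asymp\langle v\rangle^{-1}$ on $\operatorname{supp}\beta_l$, the right-hand side of Theorem 2.1(b) for $f_{il}$ is at most
$$
C\int_{\Omega\times\operatorname{supp}\beta_l}\big(\langle v\rangle^2\hat f^2+|\nabla_v\hat f|^2+|F|^2+F_0^2\big)dx\,dv .
$$
The supports of the $f_{il}$ and of the $u_{il}$ have bounded overlap, so we may sum over $i$ and $l$. The remaining piece $\zeta_0\hat f$ vanishes on $\Gamma$, and $\tau^{-1}\lesssim|v|$ on its support. In view of (3.1), this proves (1.5).

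If $f_j\to f$ in $L^2$, then $\Pi f_j\to\Pi f$ pointwise. By Lemma 3.1, the two bulk bounds in (1.5) therefore hold for every $f\in\mathcal X$. ∎

By Theorem 2.1(a), formula (3.2) makes sense for any function that is square integrable on $\{\tau\le1\}$. Apply Theorem 2.1(c) to $\zeta_i\beta_l\hat g\,\mathbf 1_{\{\tau\le\varepsilon_l^2\}}$, and note that $\varepsilon_l^{-2}\le\tau^{-1}$ on the support of the result. Summing as before gives
$$
\|\Pi g\|_{\mathcal H}+\|\tau^{-1/2}\Pi g\|_{L^2(\Omega\times V)}\lesssim\|\tau^{-1/2}g\|_{L^2(\Omega\times V)}. \tag{3.3}
$$

### 3.3. The spherical model

*Proof of Theorem 1.1 in the spherical model.* We use radial thickening, as in [NV, Section 6]. Fix $\vartheta\in C_c^\infty(1,2)$ with $\int\vartheta^2=1$. For $|v|=1$ and $s>0$ set
$$
\mathsf Ef(x,sv)=\vartheta(s)f(x,v),\qquad \mathsf Pg(x,v)=\int\vartheta(s)g(x,sv)\,ds .
$$
Then $\mathsf P\mathsf E$ is the identity. In polar coordinates, both maps are seen to be bounded between the spherical and Gaussian versions of $\mathcal H$. They are also bounded for the $\tau^{-1}$-weighted bulk norms and for the flux norms on $\Gamma$. The map $\mathsf P$ preserves constancy on chords.

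The pairing of $T\mathsf Ef$ with $g$ equals the spherical pairing of $Tf$ with
$$
\int s^d\vartheta(s)\varrho(sv)g(x,sv)\,ds .
$$
This average is bounded in $\mathcal H$ in the same way as $\mathsf Pg$. Hence $\mathsf E$ is bounded between the two spaces $\mathcal X$.

Define the spherical operator to be $\mathsf P\Pi\mathsf E$. Since $f-\mathsf P\Pi\mathsf Ef=\mathsf P(\mathsf Ef-\Pi\mathsf Ef)$, it inherits (1.5), the bulk bounds on $\mathcal X$, and (3.3). ∎

## 4. Trace operators and Green's formula

### 4.1. The boundary spaces

**Lemma 4.1** (Duality). *The space $\mathcal K$ is a Hilbert space, continuously embedded in $L^2(W_0\,d\nu)$. The subspace $L^2(\nu)$ is dense in it, and its dual is $\mathcal K'$.*

*Proof.* For $u\in\mathcal N$, formulae (1.3) and (3.1) give
$$
\int\langle v\rangle^2\tau u^2\,d\nu\lesssim\|u\|_{\mathcal H}^2 .
$$
On the sphere this follows from (1.3) alone. Thus $(a_0,u)\mapsto a_0+u$ is bounded from $L^2(\nu)\oplus\mathcal N$ to $L^2(W_0\,d\nu)$. Its range, with the quotient norm, is $\mathcal K$.

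The truncations $\max\{-j,\min\{u,j\}\}$ of $u\in\mathcal N$ lie in $\mathcal N\cap L^\infty\subset L^2(\nu)$. They converge to $u$ in $\mathcal H$, and also in $L^2(\nu)$ if $u\in L^2(\nu)$. This proves density.

A functional on $\mathcal K$ is a pair of functionals, on $L^2(\nu)$ and on $\mathcal N$, that agree on the intersection. By truncation, the second is determined by the first on $\mathcal N\cap L^\infty$, and agreement on that subspace suffices. This identifies the dual with $\mathcal K'$. ∎

For $g\in\mathcal D$ we have $|g_+-g_-|\le C_gW_0$. Therefore $a\mapsto\int(g_+-g_-)a\,d\nu$ is absolutely convergent and continuous on $\mathcal K$, and it coincides with $\langle g_+-g_-,a\rangle_\nu$.

**Lemma 4.2** (Smooth functions separate boundary data). *Let $a\in\mathcal K$ and $b\in L^2(\nu)$. If*
$$
\int\big(bg_++a(g_+-g_-)\big)\,d\nu=0\qquad\text{for all }g\in\mathcal D,
$$
*then $a=b=0$.*

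*Proof.* The map $\ell(x,v)=(x\wedge v,v)$ is constant along the flow. For $v\ne0$ it determines the line. Replace $g$ by $g\cdot(\varphi\circ\ell)$ with $\varphi$ smooth. This shows that the finite signed measure $(bg_++a(g_+-g_-))\,\nu$ has zero push-forward under $\ell$. By the area formula, for almost every line,
$$
\sum_{\text{chords on the line}}\big((a+b)g_+-ag_-\big)=0 .
$$
We may take a single exceptional null set for a countable, uniformly dense family of functions $g$.

Almost every line carries finitely many chords. Their endpoints are pairwise distinct, because all crossings are transversal. The values of $g$ at these points range over a dense set, so every coefficient vanishes. ∎

### 4.2. The trace operator and its right inverse

*Proof of Theorem 1.2.* *Part (1).* Let $f\in\mathcal D$. Theorem 1.1 gives
$$
\|f_-\|_{\mathcal K}+\|f_+-f_-\|_{L^2(\nu)}\lesssim\|f\|_{\mathcal X}.
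$$
For bounded $u\in\mathcal N$, formula (1.3) gives
$$
\Big|\int(f_+-f_-)u\,d\nu\Big|=|\langle Tf,u\rangle|\le\|f\|_{\mathcal X}\|u\|_{\mathcal H}.
$$
Hence $\|f_+-f_-\|_{\mathcal K'}\lesssim\|f\|_{\mathcal X}$, and Lemma 3.1 provides the extension. Since $\mathcal K'\subset L^2(\nu)\subset\mathcal K$, the map $f\mapsto f_+$ is also bounded into $\mathcal K$.

*Part (2).* On $\mathcal D$, identity (1.6) is (1.1), because
$$
f_+g_+-f_-g_-=(f_+-f_-)g_++(g_+-g_-)f_- .
$$
Both sides of (1.6) are continuous on $\mathcal X\times\mathcal X$.

*Part (3).* Let $\Lambda$ be a bounded functional on $\mathcal X$. By the Riesz representation theorem,
$$
\Lambda(g)=\langle Tg,f\rangle+\langle h,g\rangle,\qquad \|f\|_{\mathcal H}^2+\|h\|_{\mathcal H'}^2=\|\Lambda\|^2,
$$
with $(f,h)\in\mathcal H\times\mathcal H'$ depending linearly on $\Lambda$. Suppose that $\Lambda$ vanishes on $C_c^\infty(\Omega\times V)$. Then $h=Tf$, so $f\in\mathcal X$ and $\|f\|_{\mathcal X}=\|\Lambda\|$. By (1.6),
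$$
\Lambda(g)=\langle f_+-f_-,g_+\rangle_\nu+\langle g_+-g_-,f_-\rangle_\nu. \tag{4.1}
$$
In particular, $\Lambda$ vanishes on $\ker\operatorname{Tr}$. The Hahn–Banach theorem gives the assertion about the kernel.

Given $(a,b)\in\mathcal K\times\mathcal K'$, apply this construction to
$$
\Lambda(g)=\langle b,g_+\rangle_\nu+\langle g_+-g_-,a\rangle_\nu .
$$
By part (1), the resulting $f$ satisfies $\|f\|_{\mathcal X}\lesssim\|a\|_{\mathcal K}+\|b\|_{\mathcal K'}$. It depends linearly on $(a,b)$. Comparing with (4.1) and using Lemma 4.2, we obtain $f_-=a$ and $f_+-f_-=b$.

*Part (4).* Write $a=a_0+u$ with $a_0\in L^2(\nu)$ and $u\in\mathcal N$. Apply (3.3) to $a_0$. Apply the bulk bounds in (1.5) to $u$, noting that $\|u\|_{\mathcal X}=\|u\|_{\mathcal H}$. With (1.4), this gives
$$
\|a-\Pi a\|_{L^2(\nu)}+\|\Pi a\|_{\mathcal H}\lesssim\|a_0\|_{L^2(\nu)}+\|u\|_{\mathcal H}.
$$
Take the infimum over all decompositions. The reverse inequality holds because $\Pi a\in\mathcal N$. ∎

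### 4.3. The inflow problem

*Proof of Corollary 1.4.* By Theorem 1.2(3), it suffices to show that $T+\mathcal L$ maps $\mathcal X_-=\{f\in\mathcal X:f_-=0\}$ isomorphically onto $\mathcal H'$.

For $f\in\mathcal X_-$, formula (1.6) gives $2\langle Tf,f\rangle=\|f_+\|_{L^2(\nu)}^2\ge0$. Coercivity then bounds $\|f\|_{\mathcal H}$, and hence $\|f\|_{\mathcal X}$, by $C\|(T+\mathcal L)f\|_{\mathcal H'}$. So the map is injective and has closed range.

Let $g\in\mathcal H$ annihilate the range. Testing with $C_c^\infty(\Omega\times V)$ gives $Tg=\mathcal L^*g$, so $g\in\mathcal X$. By (1.6), $\langle f_+,g_+\rangle_\nu=0$ for every $f\in\mathcal X_-$. Since $f_+$ ranges over all of $\mathcal K'$, we get $g_+=0$. Therefore
$$
\langle\mathcal Lg,g\rangle=\langle Tg,g\rangle=-\tfrac12\|g_-\|_{L^2(\nu)}^2\le0,
$$
and $g=0$. ∎

## 5. Boundary weights

### 5.1. The capacitary criterion

*Proof of Theorem 1.3(1) and (2).* Put $\overline W=W_++W_-$. We claim that $W$ is admissible if and only if
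$$
\int\overline Wa^2\,d\nu\le C\|a\|_{\mathcal K}^2\qquad\text{for all }a\in\mathcal K. \tag{5.1}
$$
Sufficiency follows from $\|f_\pm\|_{\mathcal K}\lesssim\|f\|_{\mathcal X}$. For necessity, note that convergence in $\mathcal K$ implies almost everywhere convergence along a subsequence. By Fatou's lemma, an admissible estimate therefore extends from $\mathcal D$ to $\mathcal X$. Apply it to the extension of $(a,0)$ given by Theorem 1.2(3). This proves the claim, and part (2) now follows from Lemma 4.1.

By the definition of $\mathcal K$, estimate (5.1) holds exactly when $\overline W\in L^\infty(\nu)$ and
$$
\int\overline Wu^2\,d\nu\lesssim\|u\|_{\mathcal H}^2\qquad\text{for all }u\in\mathcal N .
$$
The latter inequality clearly implies the capacity bound. Conversely, assume the capacity bound, and let $u\in\mathcal N$. For $j\in\mathbb Z$, the function $u_j=\chi(2^{1-j}|u|)$ belongs to $\mathcal N$ and equals one on $E_j=\{|u|\ge2^j\}$. Hence
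$$
\int\overline Wu^2\,d\nu\lesssim\sum_j4^j\int_{E_j}\overline W\,d\nu\lesssim\sum_j4^j\|u_j\|_{\mathcal H}^2\lesssim\|u\|_{\mathcal H}^2 .
$$
The last step uses that $u_j=0$ where $|u|\le2^{j-1}$, and that $|\nabla_vu_j|\le2^{1-j}|\nabla_vu|\,\mathbf 1_{\{2^{j-1}<|u|<2^j\}}$. ∎

### 5.2. The sharp Gaussian weight

*Proof of (1.7).* Write $s=|v\cdot n|$. By Theorem 1.1, it suffices to show that $u=\Pi f$, for $f\in\mathcal D$, satisfies
$$
\int_\Gamma\big(s^2+\langle v\rangle^{-2}\big)\hat u^2\,dS\,dv\lesssim\|u\|_{\mathcal H}^2. \tag{5.2}
$$
We treat $\Gamma_-$. The argument for $\Gamma_+$ is the same with time reversed.

The function $\hat u$ is bounded, locally Lipschitz and constant on chords, and it has bounded velocity support. Let $U$ denote its value on $\Gamma_-$. The domain satisfies an interior ball condition with some radius $R_0$, so $\tau\ge\tau_0:=2R_0s/|v|^2$. For $0<t<\tau_0$ we have $U(x,v)=\hat u(x+tv,v)$. Thus $U$ is locally Lipschitz in $v$.

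On almost every chord, $\hat u$ is differentiable, $\nabla_x\hat u$ is constant, and
$$
\nabla_v\hat u(\xi_t)=\nabla_vU(\xi)-t\nabla_x\hat u .
$$
For all vectors $A$ and $B$, one has $\int_0^{\tau_0}|A-tB|^2dt\ge\tau_0|A|^2/4$. Therefore (1.3) and (3.1) yield
$$
\int_{\Gamma_-}\frac{s^2}{\langle v\rangle^2}\big(|\nabla_vU|^2+\langle v\rangle^2U^2\big)\,dS\,dv\lesssim\|u\|_{\mathcal H}^2 .
$$
This controls the first term in (5.2). For the second, fix $x$ and the tangential velocity, and apply Hardy's inequality
$$
\int_0^\infty y^2\,ds\le4\int_0^\infty s^2(y')^2\,ds
$$
to $y=U/\langle v\rangle$. ∎

**Proposition 5.1** (Optimality on the ball). *Let $\Omega$ be the unit ball, in the Gaussian model. Suppose that $w\ge0$ satisfies $\int_\Gamma f^2w\,dS\,d\mu\le C\|f\|_{\mathcal X}^2$ on $\mathcal D$. Then $w\lesssim|v\cdot n|$ almost everywhere. Moreover, for $R\ge1$ and $0<s\le R/4$, the mean of $w$ with respect to $dS\,dv$ over*
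$$
E_{R,s}=\{(x,v)\in\Gamma:\ R\le|v|\le2R,\ \ s\le|v\cdot n|\le2s\}
$$
*is $O(s^2+R^{-2})$.*

*Proof.* The first assertion follows from Theorem 1.3(1).

The polynomial $Q=|v|^2(1-|x|^2)+(x\cdot v)^2$ satisfies $TQ=0$, and it equals $|v\cdot n|^2$ on $\Gamma$. Choose $\varphi\in C_c^\infty(\frac12,5)$ equal to one on $[1,4]$. Define $f\in\mathcal D\cap\mathcal N$ by
$$
\hat f=\varphi(Q/s^2)\,\varphi(|v|^2/R^2).
$$
On its support in $\Omega\times\mathbb R^d$, we have $|x\cdot v|\lesssim s$ and $1-|x|^2\lesssim s^2/R^2$. Hence $|\nabla_vQ|\lesssim s$ and $|\nabla_v\hat f|\lesssim s^{-1}$.

The chords in the support have duration comparable to $s/R^2$, and their total Lebesgue flux is $O(s^2R^{d-1})$. By (1.3) and (3.1),
$$
\|f\|_{\mathcal X}^2\lesssim(s^{-2}+R^2)\,\frac{s}{R^2}\,s^2R^{d-1}=(R^{-2}+s^2)\,sR^{d-1}.
$$
Finally, $\hat f=1$ on $E_{R,s}$, and this set has measure comparable to $sR^{d-1}$. ∎

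**Remark 5.2** (Growth with the support radius). Let $C(L)$ be the best constant in the Gaussian estimate (1.2) for functions supported in $\{|v|\le L\}$. On $C^{1,1}$ domains, [NV, Section 6] proves $C(L)\gtrsim L^{1/2}$ for large $L$ and does not obtain a matching upper bound.

The weight in (1.7) is at least $|v\cdot n|/\langle v\rangle$. Hence $C(L)\lesssim L$ for $L\ge1$ on every bounded $C^{1,1}$ domain. On the ball, the functions in the last proof with $R=L/3$ and $s=1/R$ show that $C(L)\asymp L$ for large $L$.

## References

[AAMN] D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack, *Variational methods for the kinetic Fokker–Planck equation*, Anal. PDE 17 (2024).

[AH] B. Avelin and M. Hou, *Weak and Perron solutions for stationary Kramers–Fokker–Planck equations in bounded domains*, arXiv:2405.04070.

[BG] M. S. Baouendi and P. Grisvard, *Sur une équation d'évolution changeant de type*, J. Funct. Anal. 2 (1968).

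[Ce] M. Cessenat, *Théorèmes de trace $L^p$ pour des espaces de fonctions de la neutronique*, C. R. Acad. Sci. Paris Sér. I 299 (1984), and its sequel, ibid. 300 (1985).

[DMNZ] H. Dietert, C. Mouhot, L. Niebel and R. Zacher, *Critical trajectories in kinetic geometry*, arXiv:2508.14868.

[EGC] A. Ern, J.-L. Guermond and G. Caplain, *An intrinsic criterion for the bijectivity of Hilbert operators related to Friedrichs' systems*, Comm. Partial Differential Equations 32 (2007).

[ES] H. Egger and M. Schlottbom, *A trace theorem for spherical kinetic Sobolev spaces on $\rho$-convex domains*, arXiv:2608.19027.

[KS] C. Kim and J. Seo, *Boundary-driven nonequilibrium for the Coulomb Landau equation*, arXiv:2610.30111.

[Ma] V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.

[Mi] S. Mischler, *Kinetic equations with Maxwell boundary conditions*, Ann. Sci. Éc. Norm. Supér. 43 (2010).

[MRS] T. A. Manteuffel, K. J. Ressel and G. Starke, *A boundary functional for the least-squares finite-element solution of neutron transport problems*, SIAM J. Numer. Anal. 37 (2000).

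[Ni] L. Niebel, *Transfer of regularity by kinetic mollification along critical trajectories*, arXiv:2605.13582.

[NV] L. Niebel and L. Valentini, *Sharp kinetic trace theory*, arXiv:2607.24708.

[Si] L. Silvestre, *Hölder estimates for kinetic Fokker–Planck equations up to the boundary*, Ars Inven. Anal. (2022).

[Va] L. Valentini, *Well-posedness of the Kolmogorov–Fokker–Planck equation on bounded domains*, arXiv:2606.19198.

[Zh] Y. Zhu, *Regularity of kinetic Fokker–Planck equations in bounded domains*, arXiv:2206.04536.
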